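\documentclass[10pt,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\mx}{m_\chi}
\newcommand{\ax}{\alpha_\chi}
\newcommand{\mphi}{m_\phi}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Self-interacting Dark Matter Bounds at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a two-sided bound on the phase shifts for dark matter that scatters through a repulsive Yukawa force, valid at every coupling and velocity. It shows that the Born cross sections are upper bounds, and it gives an explicit formula for the transfer cross section with a guaranteed error. It follows that $\sigma_T/\mx\geq1~{\rm cm^2/g}$ requires a mediator lighter than $140\,\ax^{1/3}$ MeV, whatever the dark matter mass. If the mediator decays through kinetic mixing within one second, the nuclear recoil rate has a floor that depends on neither $\ax$ nor the mediator mass. A comparison with LZ then excludes $\sigma_T/\mx\geq1~{\rm cm^2/g}$ in dwarf galaxies for all $\mx\geq40$ GeV. With cluster lensing and the $N_{\rm eff}$ limit on the mediator mass added, $\sigma_T/\mx\geq30~{\rm cm^2/g}$ is excluded at every mass.
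\end{abstract}

\maketitle

Collisions between dark matter (DM) particles conduct heat through a halo and change its inner structure~\cite{SS,TY}. Galaxies can therefore test self-interacting DM (SIDM) even if it hardly couples to ordinary matter. Cores in dwarf galaxies call for cross sections per unit mass of about $1~{\rm cm^2/g}$ or more, and explanations of unusually dense halos by gravothermal collapse use $30$--$100~{\rm cm^2/g}$~\cite{collapse}. Cluster lensing allows at most $0.13~{\rm cm^2/g}$ at a mean relative velocity of $1458$ km/s~\cite{Andrade}. A light mediator can supply this velocity dependence.

Kaplinghat, Tulin and Yu~\cite{KTY} proposed two benchmarks with a dark photon mediator $\phi$. They found that $\mphi\sim1$--$100$ MeV is favored, and that for kinetic mixing $\epsilon=10^{-10}$ a tonne-scale detector would reach most of the parameter space with $\mx\gtrsim20$ GeV. Their symmetric benchmark has since been essentially ruled out by its late-time annihilation~\cite{Bringmann}. Their asymmetric benchmark, for which they fixed $\ax=10^{-2}$, has been constrained by recoil searches and nucleosynthesis~\cite{portals,PandaX}, and the vector model continues to be mapped out~\cite{scans}. Those studies select values of $\ax$ or scan over it, because Yukawa scattering is known through numerical solutions~\cite{TYZ,FPP} and through approximations and fits for separate regimes~\cite{TYZ,Colquhoun}. In this note we derive inequalities that hold in all regimes, and use them to constrain the asymmetric model for all couplings at once. The derivations follow the summary.

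Asymmetric DM scatters through the repulsive potential $V(r)=\ax e^{-\mphi r}/r$. For relative velocity $v$ and momentum $k=\mx v/2$, define
\be
b=\frac{\ax\mx}{\mphi},\qquad x=\frac{\mx^2v^2}{\mphi^2},\qquad \eta=\frac{\ax}{v}=\frac{b}{\sqrt x}.
\ee
The transfer and viscosity cross sections depend on the phase shifts through $\Delta_\ell=\delta_{\ell+1}-\delta_\ell$~\cite{TYZ,Colquhoun}:
\be
\sigma_T=\frac{4\pi}{k^2}\sum_{\ell\geq0}(\ell+1)\sin^2\Delta_\ell,\qquad
\sigma_V=\frac{4\pi}{k^2}\sum_{\ell\geq0}w_\ell\frac{(\ell+1)(\ell+2)}{2\ell+3}\sin^2(\Delta_\ell+\Delta_{\ell+1}).
\label{xsec}
\ee
Here $w_\ell=1$ for distinguishable particles. For unpolarized identical spin-$1/2$ particles, $w_\ell=1/2$ for even $\ell$ and $3/2$ for odd $\ell$. To first order in $\ax$, $\Delta_\ell$ equals
\be
B_\ell=\eta\,[Q_\ell(z)-Q_{\ell+1}(z)],\qquad z=1+2/x,
\ee
where $Q_\ell$ is the Legendre function of the second kind.

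Our main result is that, for all $\ell\geq0$ and all positive $\ax,\mx,\mphi,v$, one has $0<\Delta_\ell<\pi/2$ and
\be
\boxed{\ \frac{B_\ell}{1+\gamma}\;\leq\;\tan\Delta_\ell\;\leq\;B_\ell\ },\qquad
\gamma=\frac{8b}{3(2+x)}=\frac83\,\frac{\ax\mx\mphi}{2\mphi^2+\mx^2v^2}.
\label{main}
\ee
The two sides meet in the Born limit $b\to0$, and also in the Coulomb limit $\mphi\to0$ at any $\eta$. The upper bound holds as well for any finite sum of repulsive Yukawa terms, with $B_\ell$ replaced by the sum of their Born values. The closest earlier results we know are the relations between phase shifts of different $\ell$ found by Baumgartner, Grosse and Martin~\cite{BGM}, and the exact integral for $\sin\Delta_\ell$ used by Gaspari and Gyorffy~\cite{GG}. We have not found Eq.~\eqref{main} in the literature.

Two consequences are immediate. First, $\sin\Delta_\ell\leq B_\ell$ and $\sin(\Delta_\ell+\Delta_{\ell+1})\leq B_\ell+B_{\ell+1}$. Hence neither $\sigma_T$ nor $\sigma_V$ ever exceeds its Born value, however strong the coupling. Second,
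\be
\frac{\hat\sigma_T}{(1+\gamma)^2}\leq\sigma_T\leq\hat\sigma_T,\qquad
\hat\sigma_T\equiv\frac{4\pi}{k^2}\sum_{\ell\geq0}(\ell+1)\frac{B_\ell^2}{1+B_\ell^2}.
\label{hat}
\ee
Setting $\Delta_\ell=\arctan B_\ell$ likewise gives $\sigma_V$ to within a factor $(1+\gamma)^{\pm2}$. As an example, take $\ax=10^{-2}$, $\mx=200$ GeV and $\mphi=10$ MeV at the Bullet Cluster velocity of $3000$ km/s. Then $b=200$ and $\eta=1$, so neither the Born nor the classical expansion has a small parameter. But $\gamma=0.013$, and Eq.~\eqref{hat} is certain to be accurate to $3\%$.

In dwarf halos $\gamma$ is often large, and there the upper bound is the useful one. Summing it over partial waves gives
\be
\Sigma\equiv\frac{\mphi^2\sigma_T}{4\pi}\;\leq\;\min\left\{b^2,\ b,\ 10\sqrt b,\ \frac{b}{\sqrt x},\ \frac{b^2}{x^{3/2}}\right\}.
\label{five}
\ee
Write $\sigma_T/\mx=S~{\rm cm^2/g}$, so that $\sigma_T/(4\pi\mx)=364\,S~{\rm GeV}^{-3}$. The entry $\Sigma\leq b$ then reads
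\be
\mphi\leq\left(\frac{4\pi\ax}{\sigma_T/\mx}\right)^{1/3}=140~{\rm MeV}\left(\frac{\ax}{S}\right)^{1/3}.
\label{mass}
\ee
This turns the upper end of the mass range in Ref.~\cite{KTY} into an inequality valid for every $\mx$ and every velocity distribution. For their $\ax=10^{-2}$ and $S\geq0.1$ it gives $65$ MeV. We show below that the coefficient cannot be lowered by more than a factor $2^{1/3}$.

The last three entries of Eq.~\eqref{five} bound $\ax/\mx$ from below, with no remaining dependence on $\mx$:
\be
\frac{\ax}{\mx}\geq\max\left\{\left(\frac{\sigma_T\,\mphi v^3}{4\pi\mx}\right)^{1/2},\quad
\frac{\sigma_T\,\mphi^2v}{4\pi\mx},\quad
\left(\frac{\sigma_T}{40\pi\mx}\right)^2\mphi^5\right\}.
\label{coupling}
\ee
This is the combination that sets the rate in a detector. From here on, $S$ refers to $v=50$ km/s, about the mean relative speed in the dwarf halos of Ref.~\cite{KTY}.\footnote{For an averaged cross section, replace $v^{-1}$ and $v^{-3}$ by their averages. For a Maxwellian with most probable single-particle speed $30$ km/s and the heat-transport weights $v^3$ or $v^5$~\cite{Colquhoun,YangYu}, the effective $v$ exceeds $55$ km/s, which strengthens Eq.~\eqref{coupling}. Also, $\sigma_V\leq2\sigma_T$ for either choice of $w_\ell$, because Cauchy--Schwarz bounds the $\ell$th term of $\sigma_V$ by $w_\ell[(\ell+1)\sin^2\Delta_\ell+(\ell+2)\sin^2\Delta_{\ell+1}]$. A requirement $\sigma_V/\mx\geq2~{\rm cm^2/g}$ thus implies $S\geq1$.}

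Now let $\phi$ mix kinetically with the photon. We assume that $\chi$ is all of the DM, that $\ax\leq1$, and that $\epsilon$ is small enough for $\chi$ to reach an underground detector. We also assume that $\phi$ decays only through the mixing, with a lifetime $\tau\leq1$ s. This is the usual cosmological requirement for a dark sector that was once in thermal contact with the Standard Model~\cite{portals,Ibe}. For $S\geq1$, Eq.~\eqref{mass} puts $\phi$ below the muon threshold, so $1/\tau\leq\alpha_{\rm em}\epsilon^2\mphi/3$. The cross section per nucleon at momentum transfer $q$~\cite{KTY} therefore obeys
\be
\frac{\sigma_{\chi n}(q)}{\mx\mu_{\chi n}^2}
=\frac{\ax}{\mx}\,\frac{16\pi\alpha_{\rm em}\epsilon^2(Z/A)^2}{(\mphi^2+q^2)^2}
\geq\frac{\ax}{\mx\mphi}\,\frac{48\pi(Z/A)^2}{\tau\,(\mphi^2+q^2)^2},
\label{dd}
\ee
where $\mu_{\chi n}$ is the DM--nucleon reduced mass. For xenon, $48\pi(Z/A)^2/(1~{\rm s})=1.677\times10^{-23}$ GeV.

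The mediator mass can be eliminated too. Let $y=\mphi/10$ MeV. For $S\geq1$ and $q\geq35$ MeV, Eq.~\eqref{coupling} gives
\be
\frac{\ax/(\mx\mphi)}{(1+\mphi^2/q^2)^2}\geq
\frac{\max\{4.11\,y^{-1/2},\ 6.07\,y,\ 0.132\,y^4\}}{(1+y^2/12.25)^2}\times10^{-4}~{\rm GeV}^{-2}
\geq4.2\times10^{-4}~{\rm GeV}^{-2}.
\ee
For the last step, use the first entry for $y\leq0.77$, where it gives a decreasing function. Use the second for $0.77\leq y\leq4$, where its minimum is at an endpoint. Use the third for $y\geq4$, where it gives an increasing function. We obtain the floor
\be
\sigma_{\chi n}(q)\geq4.3\times10^{-49}~{\rm cm^2}\,
\left(\frac{\mx}{\rm GeV}\right)\left(\frac{\mu_{\chi n}}{\rm GeV}\right)^2
\left(\frac{50~{\rm MeV}}{q}\right)^4\left(\frac{1~{\rm s}}{\tau}\right).
\label{floor}
\ee

To compare with data, note that the recoil spectrum is proportional to the left side of Eq.~\eqref{dd}, to the nuclear form factor, and to the halo integral $\langle\theta(v-v_{\rm min})/v\rangle$. At fixed recoil energy $E_R$, the threshold $v_{\rm min}$ decreases with $\mx$, so this integral can only grow. A published limit at one mass therefore constrains all larger masses.

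LZ excludes a contact cross section of $2.2\times10^{-48}~{\rm cm^2}$ at $40$ GeV~\cite{LZ}. In xenon, $q=35$ and $50$ MeV correspond to $E_R=5.0$ and $10.2$ keV. For every $\mx\geq40$ GeV, Eq.~\eqref{floor} then gives
\be
\frac{(dR/dE_R)_{\rm SIDM}}{(dR/dE_R)_{\rm excluded}}\geq\left(\frac{26~{\rm keV}}{E_R}\right)^2
\qquad(E_R\geq5~{\rm keV}).
\label{ratio}
\ee
The halo model and the form factor drop out of this inequality. The SIDM signal exceeds the excluded one at all energies below $26$ keV, where most recoils of a $40$ GeV particle lie. Below $10$ keV it does so by more than a factor of six. Hence $S\geq1$ is excluded for all $\mx\geq40$ GeV, with no upper limit on the mass. This is a recast of the published limit, not a new likelihood analysis.

For lighter DM we add the condition $\mphi\geq8.5$ MeV. Ibe et al.~\cite{Ibe} derive it from $N_{\rm eff}$ for $\epsilon\gtrsim10^{-10}$--$10^{-9.5}$, which is about the range selected by $\tau\leq1$ s. At $9$ GeV we use the LZ limit~\cite{LZ,LZlow} rounded up to $1.5\times10^{-46}~{\rm cm^2}$, or $\sigma_{\chi n}/(\mx\mu_{\chi n}^2)=5.9\times10^{-20}~{\rm GeV}^{-5}$. All recoils of this reference signal have $q\leq46$ MeV, for DM speeds up to $820$ km/s.

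Insert $\ax\geq364\,S\,(\mphi/{\rm GeV})^3$ from Eq.~\eqref{mass} into Eq.~\eqref{dd}. The result is proportional to $\mphi^2/(\mphi^2+q^2)^2$. At $q=46$ MeV, its minimum over $8.5~{\rm MeV}\leq\mphi\leq140$ MeV is at the lower end, and equals $9.2\times10^{-20}\,S\,({\rm GeV}/\mx)~{\rm GeV}^{-5}$. For $\mx\geq9$ GeV, the SIDM spectrum thus exceeds the excluded one at every energy unless $S<0.65\,\mx/{\rm GeV}$.

Below $9$ GeV we use the lower bound in Eq.~\eqref{main}, which limits how fast the cross section can fall with velocity. Its $\ell=0$ term alone gives
\be
\sigma_T\geq\frac{4\pi}{k^2+\mphi^2D^2},\qquad D=\frac32+\frac{9(2+x)}{16\,b}.
\label{lower}
\ee
We impose the cluster limit~\cite{Andrade} on $\sigma_T$ at $v=1458$ km/s, treating it as a single-velocity constraint as Ref.~\cite{KTY} did for the Bullet Cluster. We show below that this forces $S<25$ for $\mx\leq9$ GeV. Table~\ref{tab} collects the three mass ranges.

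\begin{table}[h]
\caption{Upper limits on $\sigma_T/\mx$ at $50$ km/s for asymmetric SIDM with a kinetically mixed mediator, valid for all $\ax\leq1$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
DM mass & Limit (${\rm cm^2/g}$) & Inputs\\
\hline
$\mx\leq9$ GeV & $25$ & cluster lensing, $\mphi\geq8.5$ MeV\\
$9~{\rm GeV}\leq\mx\leq40$ GeV & $0.65\,\mx/{\rm GeV}\leq26$ & LZ, $\tau\leq1$ s, $\mphi\geq8.5$ MeV\\
$\mx\geq40$ GeV & $1$ & LZ, $\tau\leq1$ s\\
\end{tabular}
\end{ruledtabular}
\end{table}

These limits are worst cases over the coupling, and a dedicated analysis at a chosen $\ax$ can be stronger. We do not exclude smaller cross sections than those in the table, in particular core-forming SIDM below $40$ GeV. A cold dark sector or an extra decay channel would relax the cosmological inputs. Supernova arguments~\cite{SN} constrain $\epsilon$ independently, and we have not used them. Equations~\eqref{main}--\eqref{coupling} and \eqref{lower} need none of the astrophysical assumptions, but they do not cover attractive forces.

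In summary, repulsive Yukawa scattering obeys the two-sided bound of Eq.~\eqref{main} at all couplings. It provides a cross section formula with a proven error, a nearly optimal limit on the mediator mass, and a minimum direct detection signal. Under the assumptions above, the asymmetric benchmark cannot reach $1~{\rm cm^2/g}$ in dwarfs if the DM is heavier than $40$ GeV, and it cannot reach $30~{\rm cm^2/g}$ at any mass.

\medskip
{\it Proof of Eq.~\eqref{main}}: Laplace transforms are a classical tool for Yukawa potentials~\cite{Martin}. We apply one to the product of two neighboring partial waves, and obtain an equation whose terms are all positive.

Let $g=\ax\mx$, $U=ge^{-\mphi r}/r$ and $L=\ell+1$. The regular solutions satisfy
\be
u_\ell''=\left[\frac{\ell(\ell+1)}{r^2}+U-k^2\right]u_\ell,\qquad
u_\ell\to\sin(kr-\ell\pi/2+\delta_\ell)\quad(r\to\infty).
\ee
We take $\delta_\ell$ continuous in $g$ and zero at $g=0$. Then $u_\ell$ behaves as a positive multiple of $r^{\ell+1}$ at the origin. The functions $p_-=u_\ell'-Lu_\ell/r$ and $p_+=u_{\ell+1}'+Lu_{\ell+1}/r$ obey
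\be
p_-'=(U-k^2)u_\ell-\frac Lr\,p_-,\qquad p_+'=(U-k^2)u_{\ell+1}+\frac Lr\,p_+.
\ee
Define $F=u_\ell u_{\ell+1}$, $Y=p_-p_++k^2F$ and $T=u_\ell p_+-u_{\ell+1}p_-$. Direct differentiation gives $F'=u_\ell p_++u_{\ell+1}p_-$ and
\be
Y'=UF',\qquad T'=\frac{2L}{r}F',\qquad F''+4k^2F=2Y+2UF+\frac{2L}{r}T.
\label{system}
\ee
At $r=0$, all of $F,F',Y,T$ vanish. At infinity, $Y\to k^2\sin\Delta_\ell$ and $T\to k\cos\Delta_\ell$.

For $t>0$ set
\be
H(t)=\int_0^\infty e^{-tr}\,\frac{F'(r)}{r}\,dr,\qquad h(t)=-H'(t).
\ee
Integrating the first two of Eqs.~\eqref{system} gives
\be
k^2\sin\Delta_\ell=gH(\mphi),\qquad k\cos\Delta_\ell=2LH(0),
\label{sincos}
\ee
where $H(0)$ is the limit $t\to0^+$, which exists by Abel's theorem. The first relation is the known integral for $\sin\Delta_\ell$~\cite{GG}.

The Laplace transforms of $F$, $Y$ and $T$ are $h(t)/t$, $gH(t+\mphi)/t$ and $2LH(t)/t$. With $P(t)=(t^2+4k^2)/t$, the third of Eqs.~\eqref{system} becomes
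\be
P\,h=4L^2\int_t^\infty\frac{H(t')}{t'}\,dt'+R(t),\qquad
R(t)=2g\left[\frac{H(t+\mphi)}{t}+\int_{t+\mphi}^\infty\frac{h(t')}{t'}\,dt'\right].
\label{volterra}
\ee
Near the origin $F'$ behaves as a positive multiple of $r^{2L}$. So at large $t$, $h$ and $H$ are positive and fall as $t^{-2L-1}$ and $t^{-2L}$. If $h$ had a largest zero $t_0>0$, the right side of Eq.~\eqref{volterra} would be positive at $t_0$, a contradiction. Thus $h>0$ everywhere, and both $H$ and $R$ are positive and decreasing. By Eq.~\eqref{sincos}, $\sin\Delta_\ell$ and $\cos\Delta_\ell$ are positive for all $g>0$. Continuity in $g$ gives $0<\Delta_\ell<\pi/2$.

Let $H_0$ and $h_0$ be the same functions at $g=0$, and put $\rho=H/H_0$. Equation~\eqref{sincos} gives $H_0(0)=k/2L$ and, at first order in $g$, $B_\ell=gH_0(\mphi)/k^2$. Therefore, exactly,
\be
\tan\Delta_\ell=B_\ell\,\frac{\rho(\mphi)}{\rho(0)}.
\label{exact}
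\ee
Differentiating Eq.~\eqref{volterra} gives $(PH')'=4L^2H/t-R'$, and $H_0$ obeys the same equation without $R$. The Wronskian $W=P(HH_0'-H'H_0)=-PH_0^2\rho'$ thus satisfies $W'=H_0R'$. It vanishes at infinity, so
\be
0\leq W(t)=\int_t^\infty H_0\,(-R')\,dt'\leq H_0(t)R(t).
\label{wronskian}
\ee
The first inequality says that $\rho$ decreases. With Eq.~\eqref{exact}, this proves the upper bound. For several repulsive terms, $R$ and $k^2\sin\Delta_\ell$ become sums over the terms and the argument is the same.

For the lower bound we need the fact that $(t^2+4k^2)H_0$ decreases. This is equivalent to positivity of $C=Ph_0-2H_0$. The equation for $H_0$ gives
\be
\frac{d}{dt}\,\frac{C}{t^2+4k^2}=-\frac{4H_0}{t^2+4k^2}\left(\frac{L^2}{t}-\frac1P\right)<0.
\ee
Since $C/(t^2+4k^2)$ vanishes at infinity, $C>0$ as required.

Next, $R\leq2gH(t+\mphi)[1/t+1/(t+\mphi)]$ and $H(t+\mphi)\leq\rho(\mphi)H_0(t+\mphi)$. The second inequality in Eq.~\eqref{wronskian} now gives
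\be
-\rho'(t)\leq\frac{R}{PH_0}\leq2g\,\rho(\mphi)\,\frac{2t+\mphi}{t+\mphi}\,\frac{1}{(t+\mphi)^2+4k^2}.
\ee
Integrating from $0$ to $\mphi$, with $s=1+t/\mphi$,
\be
\frac{\rho(0)}{\rho(\mphi)}\leq1+2b\int_1^2\frac{2-1/s}{s^2+x}\,ds\leq1+\frac{8b}{3(2+x)}.
\ee
The last step is Jensen's inequality. The weight $2-1/s$ has total mass $2-\ln2<4/3$. Under it, the mean of $s^{-2}$ is $(5/8)/(2-\ln2)<1/2$. Finally, $1/(s^2+x)$ is concave and increasing in $s^{-2}$. This completes the proof.

\medskip
{\it Proof of Eq.~\eqref{five}}: We work in units with $\mphi=1$, so that $x=4k^2$ and $\Sigma=(4/x)\sum(\ell+1)\sin^2\Delta_\ell$. We use $Q_0=\frac12\ln(1+x)$ and Heine's identity $\sum(2\ell+1)Q_\ell=x/2$.

The Born value of $\Sigma$ is $2b^2[\ln(1+x)-x/(1+x)]/x^2$. It is at most $b^2$. It is also at most $b^2/x^{3/2}$, because $2[\ln(1+x)-x/(1+x)]/\sqrt x$ has a single maximum, equal to $0.95$, near $x=13$. Further, $\sin^2\Delta_\ell\leq B_\ell^2/(1+B_\ell^2)\leq B_\ell/2$ and $\sum(\ell+1)B_\ell=\eta\sum Q_\ell\leq\eta x/2$. Hence $\Sigma\leq\eta=b/\sqrt x$.

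The other two entries use the scattering length $a$. The phase variable~\cite{Calogero} defined by $\tan k\vartheta=ku_0/u_0'$ obeys
\be
\vartheta'=1-\frac{U}{k^2}\sin^2k\vartheta\geq1-U\vartheta^2,\qquad\vartheta(0)=0.
\ee
At zero energy, $u_0/u_0'$ obeys the corresponding equality. Comparing the two at large $r$ gives $\delta_0/k\geq-a$. The $\Delta_\ell$ are positive and sum to $-\delta_0$, so
\be
\sum_\ell\sin^2\Delta_\ell\leq k^2a^2.
\label{sumrule}
\ee
The scattering length is the minimum of $\int_0^\infty[(u'-1)^2+Uu^2]\,dr$ over functions with $u(0)=0$. The trial functions $r-c(1-e^{-r})$, optimized over $c$, and $\max(r-\ln b,0)$ give
\be
a\leq b-\frac{b^2}{2+4b\ln(4/3)}\leq b\,\frac{2+0.151b}{2+1.151b},\qquad a\leq1+\ln b\quad(b\geq1).
\label{abounds}
\ee
The first bound, divided by $\sqrt b$, increases with $b$ and is below $0.88$ at $b=17$. The second gives $a^2<0.87\,b$ for $b\geq17$. So $a^2\leq8b/9$ for all $b$. Likewise $a^2\leq3.58\sqrt b$, because $a\leq b$ and the maximum of $(1+\ln b)^2/\sqrt b$ on $b\geq1$ is $16e^{-3/2}$.

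Split the weight $\ell+1$ into $1$ and $\ell$. Use Eq.~\eqref{sumrule} for the first part and $\sum\ell B_\ell=\eta\sum_{\ell\geq1}Q_\ell$ for the second. Heine's identity gives $\sum_{\ell\geq1}Q_\ell\leq[x-\ln(1+x)]/6$. Also,
\be
x-\ln(1+x)=\int_0^x\frac{x'\,dx'}{1+x'}\leq\min\left\{\frac{x^2}{2},\ \frac{x^{3/2}}{3}\right\}.
\ee
Therefore
\be
\Sigma\leq a^2+b\,\min\left\{\frac{\sqrt x}{6},\ \frac19\right\}\leq b.
\label{refined}
\ee

Alternatively, split $\ell+1$ into $2$ and $\ell-1$, and use $\sin^2\Delta_\ell\leq\sqrt{B_\ell}$ for $\ell\geq2$. Let $\lambda=z-\sqrt{z^2-1}$. The representation $Q_\ell=\int_0^\infty(z+\sqrt{z^2-1}\cosh\theta)^{-\ell-1}d\theta$ gives $B_\ell\leq\eta Q_0\lambda^\ell\leq b\lambda^\ell/2$, where we used $\ln(1+x)\leq\sqrt x$. Since
\be
\sum_{\ell\geq2}(\ell-1)\lambda^{\ell/2}=\frac{\lambda}{(1-\sqrt\lambda)^2}\leq\frac{4\lambda}{(1-\lambda)^2}=x,
\ee
we find $\Sigma\leq2a^2+\sqrt{8b}\leq10\sqrt b$. All five entries are now established.

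To see that Eq.~\eqref{mass} is nearly optimal, write $a=\langle r|(U^{-1}+G)^{-1}|r\rangle$ with kernel $G=\min(r,r')$. Cauchy--Schwarz gives Schwinger's bound
\be
a\geq\frac{\langle r|U|r\rangle^2}{\langle r|U+UGU|r\rangle}=\frac{b}{1+b/2}.
\ee
At $b=2$ and $v\to0$ this yields $\Sigma=a^2\geq b/2$.

\medskip
{\it Derivation of the cluster limit}: We have $B_0=\eta[x-\ln(1+x)]/x$. Also $x-\ln(1+x)\geq8x^2/[9(2+x)]$, since the difference vanishes at $x=0$ and its derivative is $x(x-2)^2/[9(1+x)(2+x)^2]$. Equation~\eqref{main} then gives $k\cot\Delta_0\leq\mphi D$, which proves Eq.~\eqref{lower}.

Suppose $\mx\leq9$ GeV, $\mphi\geq8.5$ MeV and $S\geq25$, and that the cluster limit holds. Subscripts $d$ and $c$ denote $50$ and $1458$ km/s, masses are in GeV, and $D$ is evaluated at $x_c$. Put $n=\mx/\mphi$, so that $b\leq n\leq1059$ and $x_c\leq26.6$.

The cluster limit reads $\Sigma_c\leq47.4\,\mx\mphi^2$. It implies $k_c^2\sigma_{T,c}/4\pi\leq0.21$, so Eq.~\eqref{lower} gives $\Sigma_cD^2\geq0.79$. Since $\Sigma_d/\Sigma_c\geq25/0.13$, we need
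\be
\Sigma_dD^2>151.
\label{need}
\ee

If $b\geq30$, then $D\leq2.04$ and $\Sigma_c\geq0.189$. The cluster limit then forces $n\leq428$. It follows that $x_c\leq4.34$, $D\leq1.62$ and $\sqrt{x_d}\leq0.072$. Equations~\eqref{abounds} and \eqref{refined} give $\Sigma_d\leq(1+\ln428)^2+5.2\leq55.1$. Hence $\Sigma_dD^2\leq145$.

If $b\leq30$, then $b\geq\Sigma_d\geq364\times25\,n\,\mphi^3$ gives $n\leq179\,b$. Therefore
\be
D\leq\frac32+\frac{9}{8b}+\min\left\{0.427\,b,\ \frac{15}{b}\right\}.
\ee
For $b\leq1$, the bound $\Sigma_d\leq b^2$ gives $\Sigma_dD^2<10$. For $1\leq b\leq6$, we have $D\leq4.25$ and $\Sigma_d\leq6$, so $\Sigma_dD^2<109$. For $6\leq b\leq30$, the convex function $b\,(3/2+16.2/b)^2$ bounds $\Sigma_dD^2$ and is below $125$ at both ends. Every case contradicts Eq.~\eqref{need}, so $S<25$.

\end{document}
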